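# Parking on a circle: a short proof of Lenart's charge theorem in types A and C

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenart constructed a bijection from the quantum Bruhat paths in the Ram–Yip formula at $t=0$ to tensor products of columns in types $A$ and $C$, and showed that it carries the level statistic to charge. We give a short, self-contained proof for both types. One reversible statement about a single edge shows that the required path exists, is unique, is monotone, and ends in the correctly ordered column. Split Kashiwara–Nakashima columns then come from the classical criterion for parking functions.

## 1. Introduction

**Previous results.** The theorem of Section 2 is due to Lenart [L, Theorems 4.1, 4.11, 6.1, 6.9]. In type $A$ it recovers the charge of Lascoux and Schützenberger [LaS]. The hard case is type $C$, whose two key propositions occupy Sections 7 and 8 of [L]. These sections use nine auxiliary lemmas and propositions, with separate arguments for the necessity of a condition on adjacent columns, the correctness of a four-stage algorithm, and the effect of sorting columns.

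Lenart and Lubovsky [LL] showed that the bijection respects crystal operators. Briggs, Lenart and Schultze [LSz, BLS] extended it to types $B$ and $D$ by modifying Lenart's algorithms. Crystal theory gives another route to the resulting formula for Macdonald polynomials: level is identified with energy in [LNS], and energy with charge in [LeS]. For single columns, Ishii [I] relates quantum Lakshmibai–Seshadri paths to Kashiwara–Nakashima columns. These routes need much more machinery. The simplest complete earlier proof of the theorem that I know is Lenart's.

**What is new.** The theorem and the bijection are Lenart's. The contribution is the proof, which replaces Sections 7 and 8 of [L], and the separate argument for type $A$, by three things.

1. One equivalence about a single edge (Lemma 4). Read forwards it constructs the path, and read backwards it shows there is no other.
2. One counting lemma (Lemma 2), which controls the roots that move two entries of a column at once.
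3. A derivation of split columns from a criterion that ignores the order of the entries (Proposition 6), so that no sorting argument is needed.

The proof uses no lemma of [L], no crystal theory, and no structure theorem for the quantum Bruhat graph, such as the shellability theorem of [BFP].

**Borrowed ideas.** The edge criterion, which we reprove, and the greedy choice of edges are Lenart's. Lemma 2 unifies two pigeonhole arguments in [L, §7.2]. The circular reordering rule appears in [HHL, §7] and [L], and is closely related to the pairing rules for multiline queues [FM, MV]. The parking model is that of Konheim and Weiss [KW].

## 2. The theorem

Statements involving bars are to be ignored in type $A$.

**Letters and arcs.** The alphabet is $1<\dots<n$ in type $A_{n-1}$, and $1<\dots<n<\bar n<\dots<\bar 1$ in type $C_n$, with $\bar{\bar x}=x$. Place it clockwise on a circle. The *arc* $[x,y]$ consists of the letters met going clockwise from $x$ until first reaching $y$. A round bracket omits an endpoint, so $(x,x]=\emptyset$. The bar is a reflection of the circle exchanging the *halves* $[1,n]$ and $[\bar n,\bar 1]$, and $\overline{[x,y]}=[\bar y,\bar x]$.

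**Roots.** The Weyl group $W$ consists of the permutations of the alphabet that commute with the bar. We call $w(q)$ the letter in *position* $q$, and put $w[k]=\{w(1),\dots,w(k)\}$. Set $\varepsilon_{\bar x}=-\varepsilon_x$ and $\omega_k=\varepsilon_1+\dots+\varepsilon_k$. The positive roots are
$$\alpha_{ip}=\varepsilon_i-\varepsilon_p\qquad(i\le n,\ p>i),$$
and $\rho$ is half their sum. Right multiplication by $s_{\alpha_{ip}}$ swaps the letters in positions $i,p$ and, if $p\ne\bar i$, those in positions $\bar i,\bar p$.

The *quantum Bruhat graph* has an edge $w\to ws_\beta$, labelled by the positive root $\beta$, when $\ell(ws_\beta)-\ell(w)$ equals $1$ or $1-2\langle\rho,\beta^\vee\rangle$. Edges of the second kind are *quantum*.

**The chain.** The *scan order* of $i\le n$ lists the positions greater than $i$ as
$$i+1,\dots,n,\quad \bar i,\quad \bar n,\dots,\overline{i+1},\quad \overline{i-1},\dots,\bar 1 .$$
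Order the pairs $i,p$ by decreasing $i$, and for fixed $i$ by the scan order. Let $L_k$ be the list, in this order, of the roots $\alpha_{ip}$ with $i\le k$ and $p\notin\{l,\bar l: i<l\le k\}$. The roots $\alpha_{i\bar j}$ with $j<i\le k$ are called *double*. They form a sublist $R_k$.

Let $\mu$ be a partition with at most $n-1$ parts (type $A$) or $n$ parts (type $C$), with column heights $k_1\ge\dots\ge k_d$. Put
$$\Gamma=(\beta_1,\beta_2,\dots)=\begin{cases}L_{k_1}\cdots L_{k_d}&\text{in type }A,\\ L_{k_1}R_{k_1}\cdots L_{k_d}R_{k_d}&\text{in type }C.\end{cases}$$
This is Lenart's $\mu$-chain read backwards. Call the displayed factors *segments*, and let $k(s)$ be the subscript of the $s$-th one. Put $\kappa=1$ in type $A$ and $\kappa=\frac12$ in type $C$.

**Paths.** Let $\mathcal F(\mu)$ be the set of all $J=\{t_1<\dots<t_r\}$ such that $\beta_{t_1},\dots,\beta_{t_r}$ label a path $1=w_0\to\dots\to w_r$. This is the set $\overline{\mathcal F}(\mu)$ of [L]; see the remark in Section 3. Put $h_t=\#\{t'\ge t:\beta_{t'}=\beta_t\}$, and let $\hat s_t$ be the reflection in the hyperplane $\langle\,\cdot\,,\beta_t^\vee\rangle=h_t$. Define
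$$\operatorname{level}(J)=\sum_{t\in J\text{ quantum}}h_t,\qquad \operatorname{weight}(J)=w_r\hat s_{t_r}\cdots\hat s_{t_1}(\mu).$$
Let $v_s$ be the vertex reached at the end of segment $s$, and let $v_0=1$. The *filling* $f(J)$ has columns $C_s=(v_s(1),\dots,v_s(k(s)))$. The map $\operatorname{ord}$ sorts each column; we identify sorted columns with sets.

The cell in row $i$ of $C_s$ is a *descent* if $i\le k(s+1)$ and $C_s(i)>C_{s+1}(i)$. Its *arm* is the number of later columns of height at least $i$.

**Columns.** In type $A$, $B_\mu$ is the set of sequences of subsets of the alphabet of sizes $k_1,\dots,k_d$.

In type $C$, let $D$ be a set of letters, and let $Z=\{z_1>z_2>\cdots\}$ consist of the $z\le n$ with $z,\bar z\in D$. Call $y\le n$ *free* if $y,\bar y\notin D$. The *splitting rule* chooses $y_m$ to be the greatest free letter below both $z_m$ and (if $m>1$) $y_{m-1}$. If all $y_m$ exist, then $D$ is a *KN column*. With $Y=\{y_1,y_2,\dots\}$, its splitting is
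$$D^L=(D\setminus Z)\cup Y,\qquad D^R=(D\setminus\bar Z)\cup\bar Y.$$
This is the definition adopted in [L]; it agrees with that of [KN] by [Sh]. Neither $D^L$ nor $D^R$ contains a pair $x,\bar x$. The column $D$ consists of the unbarred letters of $D^R$ and the barred letters of $D^L$. Now $B_\mu$ is the set of sequences $(D_1^L,D_1^R,\dots,D_d^L,D_d^R)$ with $D_j$ a KN column of size $k_j$.

In both types, the *content* of $\tau\in B_\mu$ is $\kappa\sum\varepsilon_x$, summed over its entries $x$.

**Charge.** Label the columns of $\tau$ by $1<2<\cdots$ in type $A$, and by $1<1'<2<2'<\cdots$ in type $C$. Write the pairs (entry, column label) in decreasing lexicographic order.

A *round* scans this list from right to left and successively selects the first available label $1,2,\dots,e$ (in type $C$: $1,1',\dots,e,e'$), with $e$ as large as possible. It returns to the right end whenever necessary. A return made to find $j+1$ scores $e-j$. Delete the selected pairs and repeat. The total score is $\operatorname{charge}(\tau)$. We shall see that no return is ever needed to find a primed label.

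**Theorem (Lenart).** *In types $A$ and $C$:*

**(a)** *The map $\operatorname{ord}\circ f:\mathcal F(\mu)\to B_\mu$ is a bijection.*

**(b)** *The filling $\sigma=f(J)$ is recovered from $\tau=\operatorname{ord}\sigma$ as follows. The column $C_1$ is increasing. For $i=1,2,\dots$, the entry $C_{s+1}(i)$ is the first unused letter of column $s+1$ met clockwise from $C_s(i)$, inclusive.*

**(c)** *We have $\operatorname{weight}(J)=\operatorname{content}(\tau)$ and*
$$\operatorname{level}(J)=\kappa\sum_{\text{descents of }\sigma}\operatorname{arm}=\operatorname{charge}(\tau).$$

The reverse of $\Gamma$ is a $\mu$-chain by [LP, Corollary 15.4] and [L2, Lemma 4.1]. For it, the Ram–Yip formula [RY] at $t=0$ reads $P_\mu(X;q,0)=\sum_{J\in\mathcal F(\mu)}q^{\operatorname{level}(J)}x^{\operatorname{weight}(J)}$. So, as in [L], the theorem gives
$$P_\mu(X;q,0)=\sum_{\tau\in B_\mu}q^{\operatorname{charge}(\tau)}x^{\operatorname{content}(\tau)}.$$
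These citations are needed only for this consequence.

## 3. Edges

Fix $w\in W$ and $\beta=\alpha_{ip}$. Throughout we write
$$w'=ws_\beta,\qquad a=w(i)=w'(p),\qquad b=w(p)=w'(i).$$
Let $E$ be the set of positions before $p$ in the scan order of $i$. Put $P=E\cup\{j\}$ if $p=\bar j$ with $j<i$, and $P=E$ otherwise. Thus, whenever $p=\bar j$ with $j\le n$ and $j\neq i$,
$$P=\{q:i<q<\bar j\}\cup\{j,\bar i\}.$$
In every case $s_\beta$ preserves $P$, and $|P|=\langle\rho,\beta^\vee\rangle-1$. Put
$$Q=w(P)=w'(P).$$
Note that $a,b\notin Q$.

**Lemma 1.** *The step $w\to w'$ is an edge if and only if the arc $(a,b)$ avoids $Q$. An edge is quantum if and only if $a>b$.*

*Proof.* Let $N=|(a,b)\cap Q|$. It suffices to prove
$$\ell(w')-\ell(w)=\begin{cases}1+2N&\text{if }a<b,\\ 1+2N-2\langle\rho,\beta^\vee\rangle<0&\text{if }a>b.\end{cases}\tag{1}$$
The second line follows from the first applied to $w'$, since $|(b,a)\cap Q|=|P|-N$. So let $a<b$.

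Swapping a letter $a$ with a later, larger letter $b$ adds one inversion, plus two for each letter between them in both position and value. This settles type $A$.

In type $C$, counting inverted roots gives $2\ell=\operatorname{inv}+\operatorname{neg}$. Here $\operatorname{inv}$ counts inversions among all $2n$ positions, and $\operatorname{neg}$ counts barred letters in positions $1,\dots,n$. There are three cases.

- If $p\le n$, each of the two swaps raises $\operatorname{inv}$ by $1+2N$, and $\operatorname{neg}$ is unchanged.
- If $p=\bar i$, then $\operatorname{inv}$ rises by $1+4N$ and $\operatorname{neg}$ by $1$.
- If $p=\bar j$ with $j\ne i$, we may assume $i<j$, since exchanging $i$ and $j$ reflects both $(a,b)$ and $Q$. Positions $i,j,\bar j,\bar i$ hold $a,\bar b,b,\bar a$. The number $\delta=|(a,b)\cap\{\bar a,\bar b\}|$ is $0$ if $a,b$ lie in the same half, and $1$ otherwise. The two swaps together raise $\operatorname{inv}$ by $2+4(N-\delta)+2\delta$ and $\operatorname{neg}$ by $2\delta$.

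In each case $2\ell$ rises by $2+4N$. ∎

We also need a fact about the circle:

> **(H)** If $(x,y]$ contains neither $\bar x$ nor $\bar y$, then $[x,y]$ lies in one half.

Indeed, suppose $[x,y]$ crosses the mirror axis. Take the endpoint nearer to the crossing along the arc, choosing $x$ in a tie. Its mirror image lies in $(x,y]$.

For an edge labelled $\alpha_{i\bar j}=\varepsilon_i+\varepsilon_j$ with $j\neq i$, we have $\bar a,\bar b\in Q$. By Lemma 1 and (H),
$$[a,b]\text{ lies in one half; in particular } a<b\text{ and }\bar b<\bar a.\tag{2}$$

*Remark.* Lenart's definition starts from arbitrary sequences $w_0,\dots,w_r$ with $w_m=w_{m-1}s_{\beta_{t_m}}$. It requires
$$\tfrac12\bigl(\ell(w_r)+\ell(w_0)-r\bigr)+\sum_{m:\ \ell(w_m)<\ell(w_{m-1})}\langle\rho,\beta_{t_m}^\vee\rangle=0.$$
By (1), the left side is $\ell(w_0)$ plus the sum of the numbers $N$ over all steps. It vanishes exactly for the paths in $\mathcal F(\mu)$.

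## 4. Parking determines the path

Fix $k$. A *target* is a set $S$ of $k$ letters containing no pair $x,\bar x$. Fix a target, and regard its letters as parking spots.

Given $w\in W$, cars $1,\dots,k$ drive in turn. Car $m$ starts at $w(m)$, drives clockwise, and takes the first vacant spot $c_m$, possibly $w(m)$ itself. Call $c=(c_1,\dots,c_k)$ the *outcome* for $w$. It is the unique ordering of $S$ such that, for all $m$,

> **(P)** $c_m$ is the first of $c_m,\dots,c_k$ met clockwise from $w(m)$, inclusive.

**Lemma 2 (type $C$).** *Let $c$ be the outcome for $w$. For all $i,l\le k$, the arc $I=[\bar c_l,c_i]$ contains at least two letters $w(q)$ with $i\le q\le\bar l$.*

*Proof.* If $m<i$ and $w(m)\in I$, then $c_m\in[w(m),c_i]\subseteq I$ by (P). If $m<l$ and $w(\bar m)\in I$, then $w(m)\in\bar I=[\bar c_i,c_l]$. So likewise $c_m\in\bar I$, that is, $\bar c_m\in I$.

The $2k$ letters $c_m,\bar c_m$ are distinct. Hence $w(m)\mapsto c_m$, $w(\bar m)\mapsto\bar c_m$ injects the letters of $I$ in positions $q<i$ or $q>\bar l$ into $I\setminus\{\bar c_l,c_i\}$. At least two letters of $I$ remain. ∎

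We now define the *next root* $\nu(w)$. If $w[k]=S$, which means that $c_m=w(m)$ for all $m$, put $\nu(w)=\infty$, larger than every root. Otherwise:

- let $i$ be the largest index with $c_i\ne w(i)$;
- let $p$ be the first position in the scan order of $i$ with $w(p)\in(w(i),c_i]$;
- put $\nu(w)=\alpha_{ip}$.

Such a $p$ exists: by (P), $c_i\neq w(m)$ for $m<i$, so $c_i$ itself lies in a position greater than $i$.

**Lemma 3.** *If $w[k]\neq S$, then $\nu(w)$ belongs to $L_k$.*

*Proof.* Let $i<l\le k$, so that $w(l)=c_l$. Then $p=l$ contradicts (P). If $p=\bar l$, then $[\bar c_l,c_i]\subseteq(w(i),c_i]$. By the choice of $p$, this arc contains only one $w(q)$ with $i\le q\le\bar l$, contradicting Lemma 2. ∎

For $\beta=\alpha_{ip}$ in $L_k$, the definition of $\nu$ says that
$$\nu(w)\ge\beta\iff c_l=w(l)\text{ for all }l>i,\ \text{ and }\ (w(i),c_i]\text{ avoids }w(E).\tag{3}$$
When this holds, $\nu(w)=\beta$ exactly when $w(p)\in(w(i),c_i]$.

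**Lemma 4 (the reversible step).** *For $\beta=\alpha_{ip}$ in $L_k$ and $w'=ws_\beta$, the following are equivalent:*

*(i) $\nu(w)=\beta$;*

*(ii) $w\to w'$ is an edge and $\nu(w')>\beta$.*

*When they hold, $w$ and $w'$ have the same outcome $c$, and $w'(m)\in[w(m),c_m]$ for all $m\le k$.*

*Proof.* Assume (i) and put $v=w$, or assume (ii) and put $v=w'$. Let $c$ be the outcome for $v$, and let $A=(a,c_i]$. From either assumption we derive all the assertions.

*Step 1: $c_l=w(l)=w'(l)$ for $l>i$, $b\in A$, and $A$ avoids $v(E)$.*

The reflection $s_\beta$ fixes positions $i+1,\dots,k$, so (3) gives the first claim. Under (i) it gives the other two as well.

Under (ii), the arc $(b,c_i]$ avoids $w'(E)$ and $w'(p)=a$. Since it avoids $a$, we have $A=(a,b)\cup\{b\}\cup(b,c_i]$. The first piece avoids $w'(E)$ by Lemma 1, and $b=w'(i)\notin w'(E)$.

*Step 2: $A$ avoids $Q$. If $\beta=\alpha_{i\bar j}$ is double, $A$ also avoids every $\bar c_l$ with $l\ge j$.*

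If $\beta$ is not double, then $Q=v(E)$ and we are done. Suppose it is double. The letters of $v$ in positions $i\le q\le\bar j$ are $a$, $b$ and those of $v(E)$. Of these, only $b$ lies in $A$. If $\bar c_l\in A$ with $l\ge j$, then the arc $[\bar c_l,c_i]\subseteq A$ contradicts Lemma 2 for $v$.

Since $Q=v(E)\cup\{\bar a,\bar b\}$, it remains to exclude $\bar a$ and $\bar b$. Note that $\bar i\in E$.

- Under (i), $A$ avoids $\bar a=v(\bar i)$ and $\bar c_i$. By (H) it lies in one half. It contains $b$, so it avoids $\bar b$.
- Under (ii), $A$ avoids $\bar b=v(\bar i)$, and $\bar a\notin(a,b]$ by Lemma 1. If $\bar a\in A$, then the arc $(a,\bar a)\subseteq A$ contains $b$. This arc is its own mirror image, so it also contains $\bar b$, a contradiction.

*Step 3: $c$ is the outcome for both $w$ and $w'$, and $w'(m)\in[w(m),c_m]$.*

By (P), it suffices to check that $[w(m),w'(m))$ contains no $c_l$ with $l\ge m$. This arc is empty unless $m=i$, or $\beta=\alpha_{i\bar j}$ is double and $m=j$.

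For $m=i$ the arc is $[a,b)$. It avoids $c_i$ because $b\in A$. It avoids $Q$ by Step 2, and $c_l\in Q$ for $l>i$.

For $m=j$ the arc is $[\bar b,\bar a)$, the mirror image of $(a,b]\subseteq A$. It avoids every $c_l$ with $l\geq j$ by Step 2.

*Conclusion.* The arc $A$ contains $b=w(p)$ and avoids $Q\supseteq w(E)\cup w'(E)$. So $\nu(w)=\beta$ by (3). Its subarc $(a,b)$ avoids $Q$, so $w\to w'$ is an edge. Its subarc $(b,c_i]$ avoids $w'(E)$ and $a=w'(p)$, so $\nu(w')>\beta$ by (3). ∎

An *$L_k$-path* is a path, possibly empty, whose labels form a sublist of $L_k$. Define $R_k$-paths likewise.

**Proposition 5.** *For every $u\in W$ and every target $S$, exactly one $L_k$-path starts at $u$ and ends at some $v$ with $v[k]=S$. The column $(v(1),\dots,v(k))$ is the outcome $c$ for $u$. Along the path, the letter in each position $m\le k$ advances monotonically through the arc $[u(m),c_m]$.*

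*Proof.* Start at $u$ and repeat $w\mapsto ws_{\nu(w)}$. By Lemmas 3 and 4, each step is an edge with label in $L_k$, and $\nu$ strictly increases. So we reach $\nu=\infty$, that is, $w[k]=S$.

Conversely, let $u=u_0\to\dots\to u_r$ have labels $\gamma_1<\dots<\gamma_r$ in $L_k$, with $u_r[k]=S$. Since $\nu(u_r)=\infty>\gamma_r$, Lemma 4 gives $\nu(u_{r-1})=\gamma_r>\gamma_{r-1}$. Then it gives $\nu(u_{r-2})=\gamma_{r-1}$, and so on. So this is the path just constructed.

The other assertions follow from the last sentence of Lemma 4. ∎

*Example.* In type $C_3$ take $k=2$, $u=123$ and $S=\{2,\bar1\}$. The outcome is $(2,\bar 1)$, and the path is
$$123\xrightarrow{\alpha_{23}}132\xrightarrow{\alpha_{2\bar2}}1\bar32\xrightarrow{\alpha_{2\bar3}}1\bar23\xrightarrow{\alpha_{2\bar1}}2\bar13 .$$
The last root is double and advances both cars.

## 5. Split columns

This section concerns type $C$. Let $u\in W$, put $U=u[k]$, and let $S$ be a target. A *block* is a maximal arc contained both in $U\cup\bar U$ and in one half. A *tail* of a block is a final subarc of it, possibly the whole block.

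**Proposition 6.** *The following are equivalent:*

*(i) the path of Proposition 5 is an $R_k$-path;*

*(ii) the route $[u(m),c_m]$ of each car lies in a block;*

*(iii) every tail of every block contains at least as many letters of $S$ as of $U$;*

*(iv) $U=D^L$ and $S=D^R$ for a KN column $D$.*

*Proof.* (i)⇒(ii). Double roots preserve the set $U\cup\bar U$ of letters in positions $1,\dots,k,\bar k,\dots,\bar1$. For a double root, all other positions belong to $P$. So at each edge, $[a,b]$ lies in a block by Lemma 1 and (2), and so does its mirror image $[\bar b,\bar a]$. By Proposition 5, each route is a concatenation of such arcs.

(ii)⇒(i). The first edge $\alpha_{ip}$ that is not double would replace the letter in position $i$ by its mirror image or by a letter outside $U\cup\bar U$. The old and new letters both lie on the route of car $i$, contradicting (ii).

(ii)⇒(iii). Cars that start in a tail park in it.

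(iii)⇒(ii). This is the usual argument for parking functions. Consider the first car to leave its block $B$. Let $F$ be the longest tail of $B$ with no vacant spot when this car sets out. The car starts in $F$. Either $F=B$, or the letter just before $F$ is a vacant spot. In both cases, all earlier cars parked in $F$ also started in $F$. Hence $|U\cap F|>|S\cap F|$, contradicting (iii).

(iii)⇔(iv). Both conditions imply $S\cup\bar S=U\cup\bar U$. For (iv) this is clear, and for (iii) it follows by summing over the blocks, since $|S|=|U|$. So assume this equality, and put
$$Z=(S\setminus U)\cap[1,n],\qquad Y=(U\setminus S)\cap[1,n].$$
The barred parts of $S\setminus U$ and $U\setminus S$ are then $\bar Y$ and $\bar Z$, respectively.

The only candidate for $D$ consists of the unbarred letters of $S$ and the barred letters of $U$. It contains both $z\le n$ and $\bar z$ exactly when $z\in Z$. Its free letters are those of $Y$ and the unbarred letters outside the blocks. Thus (iv) says that the splitting rule for $D$ succeeds and produces $Y$.

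Read the letters $n,n-1,\dots,1$. The splitting rule opens a parenthesis at each letter of $Z$, and closes one at each free letter at which one is open. Indeed, its $m$-th closing letter is the first free letter after both $z_m$ and $y_{m-1}$.

Now form the word with an opening parenthesis at each letter of $Z$ and a closing one at each letter of $Y$. The rule succeeds and produces $Y$ exactly when this word is balanced and no parenthesis is open at a letter outside the blocks. Equivalently, the word is balanced on each unbarred block $B$.

Condition (iii) for $B$ says that every prefix of the word on $B$ has at least as many opening as closing parentheses. Condition (iii) for $\bar B$ says that every suffix has at least as many closing as opening parentheses. Together these say precisely that the word on $B$ is balanced. ∎

## 6. Proof of the theorem

**(a), (b).** An element of $\mathcal F(\mu)$ is a concatenation of paths, one for each segment. Suppose the earlier paths end at $u$.

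For a segment $L_k$, Proposition 5 says that the choices correspond bijectively, through $v[k]$, to all targets $S$. For a segment $R_k$, every $R_k$-path is an $L_k$-path. So by Propositions 5 and 6, the choices correspond bijectively to the targets $S$ for which $u[k],S$ is the splitting of a KN column. This proves (a).

By Proposition 5, $C_s$ is the outcome for $v_{s-1}$. For $v_0=1$, car $i$ starts at $i$ and takes the $i$-th smallest spot, so $C_1$ is increasing. This proves (b).

**(c), weight.** Put $\lambda_s=\kappa\sum_{s'\ge s}\omega_{k(s')}$, so that $\lambda_1=\mu$. A positive root $\beta$ occurs $\langle\omega_k,\beta^\vee\rangle$ times in $L_k$ (type $A$) or in $L_kR_k$ (type $C$). It occurs at most once in each segment, and the roots of $R_k$ have $\langle\omega_k,\beta^\vee\rangle=2$. Therefore
$$h_t=\langle\lambda_s,\beta_t^\vee\rangle\quad\text{for all $t$ in segment $s$.}\tag{4}$$
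So the composite of the reflections $\hat s_t$, for $t\in J$ in segment $s$, fixes $\lambda_s$. Its linear part is $v_s^{-1}v_{s-1}$.

Let $\theta_s=\kappa\sum_{s'\le s}v_{s'}\omega_{k(s')}$, the content of the first $s$ columns. The composite sends
$$\lambda_s+v_{s-1}^{-1}\theta_{s-1}\ \longmapsto\ \lambda_s+v_s^{-1}\theta_{s-1}=\lambda_{s+1}+v_s^{-1}\theta_s .$$
Applying all segments in turn sends $\mu$ to $w_r^{-1}\operatorname{content}(\tau)$. Hence $\operatorname{weight}(J)=\operatorname{content}(\tau)$.

**(c), level.** Fix a segment $s$ and a row $i\le k=k(s)$. By Proposition 5, the letter in position $i$ travels clockwise through less than a full turn during the segment. So it decreases at exactly one edge if $v_{s-1}(i)>v_s(i)$, and at no edge otherwise.

By (2), an edge labelled $\varepsilon_i+\varepsilon_j$ with $j\ne i$ is not quantum and decreases none of the first $k$ letters. Any other edge of the segment has a label $\alpha_{ip}$ with $k<p\le n$ or $p=\bar i$. It changes only the $i$-th of these letters, and by Lemma 1 it is quantum exactly when that letter decreases.

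Thus the quantum edges of segment $s$ correspond bijectively to the descents between $C_{s-1}$ and $C_s$. There are none in a segment $R_k$. There are no quantum edges for $s=1$, since $v_1(i)\ge i$ for $i\le k$.

For a quantum edge in row $i$, the label $\beta_t$ has $\langle\omega_{k'},\beta_t^\vee\rangle=1$ if $i\le k'\le k$, and $0$ if $k'<i$. By (4),
$$h_t=\kappa\cdot\#\{s'\ge s:k(s')\ge i\}.$$
This is $\kappa$ times the arm of the corresponding descent. Summing gives the formula for $\operatorname{level}(J)$.

**(c), charge.** Read from right to left, the pairs (entry, column label) increase lexicographically. Each round therefore begins with the least remaining letter of the first column. After selecting a letter $x$ of column $s$, it selects the first remaining letter of column $s+1$ clockwise from $x$, inclusive. It returns to the right end exactly when that letter is smaller than $x$.

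By (b) and induction on $i$, round $i$ selects row $i$ of $\sigma$, with $e=\mu_i$, and its returns are the descents of that row. None is made to find a primed label, since the segments $R_k$ give no descents. A return made to find $j+1$ scores $\mu_i-j$, which is $\kappa$ times the arm of its descent. Summing over the rounds completes the proof. ∎
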